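# Feller Couplings for Random Multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cycles of a uniform random permutation can be obtained from an independent process by deleting cycles and inserting at most one. Arratia conjectured that the prime factors of a uniform random integer behave in the same way. We study the corresponding question for logarithmic multisets, the combinatorial structures with unique factorization, and find a transition in the parameter $\theta$. For $\theta>1$, one insertion suffices at all large sizes $n$. For $\theta\le 1$, under a polynomial rate condition, we determine the least number of insertions up to an additive constant. It is bounded when $\theta=1$ and is an explicit multiple of $\log n$ when $\theta<1$. In particular, the analogue of Arratia's conjecture is false for random mapping patterns. For polynomials over $\mathbb F_q$, which lie at the critical value $\theta=1$, we prove the analogue in every degree when $q\ge7$. For the four smaller fields we prove it only outside an event of exponentially small probability.

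## 1. Introduction

Many random objects break into irreducible pieces. A permutation is a product of cycles, a polynomial is a product of irreducible polynomials, and a mapping is a union of connected components. For a uniform object of size $n$, the numbers of pieces of the various sizes are distributed as independent variables conditioned on their total size (Arratia and Tavaré, 1994). The effect of this conditioning can be measured by coupling the conditioned and unconditioned processes and counting the changes that turn one into the other.

For permutations there is a very strong answer. The *Feller coupling* (Feller, 1945; Arratia, Barbour and Tavaré, 1992) produces the cycle counts from independent Poisson variables by deleting some cycles and inserting at most one. The bound on insertions holds surely, so it gives information about events of arbitrarily small probability. Arratia (2002) conjectured an analogue for the integers: a uniform integer in $[1,n]$ can be coupled to divide $MP$, where $M$ has independent geometric prime exponents and $P$ is a single prime.

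Less is known for other combinatorial structures. Couplings that need a bounded number of changes *in expectation* are available for polynomials (Arratia, Barbour and Tavaré, 1993), and the small components of a large class of structures can be approximated in total variation (Arratia, Barbour and Tavaré, 2003). Neither kind of estimate bounds the number of insertions surely. Squillace (2018) took up Arratia's question for assemblies, multisets and selections. He gave a partial answer: one insertion suffices if the free parameter $x$ of the independent process exceeds a threshold depending on $n$. This leaves open the natural, critical value of $x$, at which the independent process is the limit law of the components.

We answer the question at the critical value for logarithmic multisets. Our contributions are as follows.

1. We show that one insertion suffices for all large $n$ whenever $\theta>1$, with no assumption on the rate of convergence (Theorem 4.1).
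2. For $\theta\le1$, under a polynomial rate, we determine the least number of insertions up to an additive constant (Theorem 4.2). It is unbounded exactly when $\theta<1$.
3. At $\theta=1$ the answer depends on the structure. For polynomials over $\mathbb F_q$ with $q\ge7$, we show that one insertion suffices in every degree (Theorem 5.1).

The proofs split the independent process into a Poisson factor and a remainder. A single size-biased deletion takes care of the Poisson factor. The remainder contains the high powers of small irreducibles, and these decide the answer. Our results fall short in one place: at $\theta=1$ we find the exact number of insertions only for the polynomials just mentioned. We do not treat the integers.

Section 2 gives background and notation, and Section 3 develops the splitting. Section 4 contains the general bounds, and Section 5 treats polynomials. Section 6 summarizes the results, and Section 7 discusses what remains. Proofs are given in the appendices.

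## 2. Background

### 2.1. Multisets and insertions

Consider a set of *irreducibles* $P$, of which $m_i<\infty$ have size $|P|=i$, for $i\ge1$. An *object* is a finite multiset of irreducibles, written as a product $K=\prod_P P^{a_P(K)}$. Its size is $|K|=\sum_P a_P(K)|P|$, and its number of factors is $\Omega(K)=\sum_P a_P(K)$. The empty object is $1$. We assume that the class is *logarithmic*: for some $x\in(0,1)$,
$$\theta_i:=i\,m_ix^i\longrightarrow\theta\in(0,\infty).\tag{2.1}$$

Put $x_P=x^{|P|}$. The *independent process* is the formal product $M=\prod_PP^{Z_P}$, where the $Z_P$ are independent and $\mathbb P(Z_P\ge a)=x_P^a$. A subscript ${\le}n$ restricts a product to irreducibles of size at most $n$. Let $N_n$ be a uniform object of size $n$. It has the law of $M_{\le n}$ conditioned on $|M_{\le n}|=n$.

Let $b_n$ be $x^n$ times the number of objects of size $n$. Then
$$\sum_n b_nz^n=\exp\Big(\sum_i\frac{\psi_iz^i}{i}\Big),\qquad \psi_i:=\sum_{d\mid i}d\,m_dx^i=\theta_i+O(ix^{i/2}).\tag{2.2}$$

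The *insertion number* $D_n$ is the least $D$ for which there is a coupling such that, almost surely,
$$N_n\text{ divides }MQ\text{ for some object }Q\text{ with }\Omega(Q)\le D .$$
One can also record only the sizes of the factors. Let $\widetilde D_n$ be the least $D$ for which there is a coupling with
$$\sum_i\Big(\sum_{|P|=i}a_P(N_n)-\sum_{|P|=i}Z_P\Big)^+\le D\quad\text{almost surely}.$$
Since $\mathbb P(M_{\le n}=1)>0$, we have $1\le\widetilde D_n\le D_n$. The analogue of Arratia's conjecture is the statement $D_n=1$.

### 2.2. Stochastic domination

An *upset* is a set $B$ of objects that is closed under taking multiples. An infinite product belongs to $B$ if one of its finite divisors does. We only need upsets generated by objects of size at most $n$, so membership depends on finitely many exponents. We write $K\preceq M$ if $\mathbb P(K\in B)\le\mathbb P(M\in B)$ for every such $B$.

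We use two classical results. The first is the inequality of Harris (1960): two bounded nondecreasing functions of independent real random variables have nonnegative covariance.

The second is the theorem of Strassen (1965). Random elements $U,V$ of finite sets can be coupled so that $(U,V)$ lies in a relation $\mathcal R$ if and only if $\mathbb P(U\in A)\le\mathbb P(V\in\mathcal R(A))$ for every set $A$. Thus, if $|K|\le n$, then $K\preceq M$ yields a coupling in which $K$ divides $M$. Also, $D_n=1$ holds provided that
$$\mathbb P(N_n\in B^\circ)\le\mathbb P(M\in B)\quad\text{for every upset }B,\tag{2.3}$$
where $B^\circ:=\{N:\ |N|=n,\ N/P\in B\text{ for every }P\mid N\}$.

## 3. Poisson factors

A geometric variable is compound Poisson, so a Poisson variable can be split off from it. This device is standard in the subject (Arratia, Barbour and Tavaré, 2003). The choice we make is to split off only as much as keeps the intensities monotone.

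Call a sequence $(\tau_i)$ *admissible* if it is nondecreasing and $0\le\tau_i\le\theta_i$ for all $i$. Given such a sequence, define
$$t_P=\frac{\tau_{|P|}}{\theta_{|P|}},\qquad \lambda_P=t_Px_P,\qquad e_a(t)=\sum_{k=0}^a\frac{(-t)^k}{k!},$$
and
$$w(K)=\prod_Px_P^{a_P(K)}e_{a_P(K)}(t_P),\qquad \sum_jc_jz^j=\exp\Big(\sum_i\frac{\tau_iz^i}{i}\Big).$$
We set $c_j=0$ for $j<0$.

Let $X$ and $Y$ be independent formal products with independent exponents. The exponent of $P$ in $Y$ is Poisson with mean $\lambda_P$. Its exponent in $X$ equals $a$ with probability proportional to $x_P^ae_a(t_P)$, which is nonnegative by Lemma A.2. Write $Y^{[j]}$ for $Y_{\le j}$ conditioned to have size $j$. Proofs for this section are in Appendix B.

**Lemma 3.1 (Splitting).** *The product $XY$ has the law of $M$. Moreover, $N_n$ has the law of $X^*Y^*$, where*
$$\mathbb P(X^*=K)=\frac{w(K)\,c_{n-|K|}}{b_n}\tag{3.1}$$
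*and, given $X^*=K$, the object $Y^*$ has the law of $Y^{[n-|K|]}$.*

For $j\ge1$, let $\widehat Y^{[j]}$ be obtained from $Y^{[j]}$ by deleting one factor, chosen with probability proportional to its size. Put $\widehat Y^{[0]}=1$. The next lemma is a version of the size-biased deletion that underlies the Feller coupling; see also Perman, Pitman and Yor (1992).

**Lemma 3.2 (Size-biased deletion).** *Let $1\le j\le n$ and $c_j>0$. With respect to the law of $Y_{\le n}$, the law of $\widehat Y^{[j]}$ has density proportional to $\phi_j(|Y_{\le n}|)$, where $\phi_j(s):=\tau_{j-s}\mathbf 1(s<j)$. Furthermore,*
$$\mathbb P(\widehat Y^{[j]}=1)=\frac{\tau_j}{jc_j}\qquad\text{and}\qquad\widehat Y^{[j]}\preceq Y .$$

The upper bounds in Section 4 rest on the following consequence.

**Lemma 3.3 (Basic bound).** *Suppose that a randomized rule deletes at most $L$ factors from $X^*$ and leaves an object $K\preceq X$. Then $D_n\le L+1$.*

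**Example 3.4 (Labelled mappings).** The component counts of a uniform mapping of $\{1,\dots,n\}$ to itself are conditioned Poisson variables with means $\tau_i/i$, where $\tau_i=\mathbb P(\mathrm{Poisson}(i)<i)$. This sequence increases to $1/2$ (Teicher, 1955). The proof of Lemma 3.2 therefore applies directly, and one insertion suffices for every $n$.

## 4. Insertion analysis

Proofs for this section are in Appendix C. We begin with the case in which the conditioning favors a small remainder $X^*$.

**Theorem 4.1 (Insertion number for $\theta>1$).** *If (2.1) holds with $\theta>1$, then $\widetilde D_n=D_n=1$ for all sufficiently large $n$.*

When $\theta<1$, the conditioning instead inflates the probability of a large remainder, by a factor of order up to $n^{1-\theta}$. Let $d_0$ be the least size of an irreducible. Deleting one more irreducible of that size recovers only a factor $x^{d_0}$. The next result shows that this accounting is exact.

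**Theorem 4.2 (Insertion number for $\theta\le1$).** *Suppose that $\theta_i=\theta+O(i^{-\eta})$ for some $\eta>0$ and $0<\theta\le1$. Then*
$$D_n=\frac{(1-\theta)\log n}{d_0\log(1/x)}+O(1),$$
*and the same formula holds for $\widetilde D_n$.*

The lower bound comes from an explicit inequality, which is also useful at $\theta=1$.

**Proposition 4.3 (Lower bound).** *Suppose that $r=0$, or that $m_r>0$. If $n-r$ is a positive multiple $kd_0$ of $d_0$, then*
$$\widetilde D_n\ge\min\left\{k,\ \frac{\log(x^r/b_n)}{d_0\log(1/x)}\right\}.$$

**Example 4.4 (Mapping patterns).** A mapping pattern is an isomorphism class of mappings. Patterns form a logarithmic multiset class with $\theta=1/2$, $d_0=1$ and $x=0.3383\ldots$ (Meir and Moon, 1984). The square-root singularity of the series for rooted trees gives $\theta_i=1/2+O(i^{-1/2})$. Hence
$$D_n=(0.4613\ldots)\log n+O(1).$$
Compare Example 3.4: forgetting the labels changes the answer from one insertion to an unbounded number.

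**Example 4.5 (No universal constant at $\theta=1$).** Consider monic polynomials over $\mathbb F_q$ with no irreducible factor of degree $2,\dots,k$. Here $x=1/q$, $d_0=1$ and $\theta=1$. For large $n$,
$$b_n=\prod_{i=2}^k(1-q^{-i})^{\pi_q(i)}=O(1/k),$$
where $\pi_q(i)$ counts the monic irreducibles of degree $i$. Thus $D_n$ is bounded in $n$, but Proposition 4.3 with $r=0$ gives $\liminf_n D_n\ge\log_qk-O(1)$.

## 5. Polynomials over finite fields

For all monic polynomials over $\mathbb F_q$, we have $x=1/q$ and $b_n=\psi_n=1$. Theorem 4.2 shows that $D_n$ is bounded for every $q$. Example 4.5 shows that the value of the bound cannot be read off from $\theta$ alone. We can nevertheless find it for all but four fields. Proofs for this section are in Appendix D.

**Theorem 5.1 (One insertion for polynomials).** *Let $q\ge7$ and $n\ge1$. A uniform monic polynomial $N_n$ of degree $n$ over $\mathbb F_q$ can be coupled with $M$ and a monic irreducible $P$ so that $N_n$ divides $MP$ almost surely.*

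For the remaining fields, one insertion suffices outside a very small event.

**Proposition 5.2.** *For every $q\ge2$ and $n\ge1$, there is a coupling in which $N_n$ divides $MP$ with probability at least $1-(\sqrt2/q)^{n/2}$.*

The couplings for different $n$ can be made conditionally independent given $M$. By the Borel–Cantelli lemma, a single $M$ then almost surely serves for all large $n$.

## 6. Summary of results

Table 1 collects the bounds. Each entry holds for both $D_n$ and $\widetilde D_n$.

**Table 1.** The least number of insertions.

| Class | Assumption | Insertion number |
|---|---|---|
| Multisets, $\theta>1$ | (2.1) only | $1$ for large $n$ |
| Multisets, $\theta=1$ | polynomial rate | bounded, with no universal bound |
| Multisets, $\theta<1$ | polynomial rate | $\dfrac{(1-\theta)\log n}{d_0\log(1/x)}+O(1)$ |
| Polynomials over $\mathbb F_q$ | $q\ge7$ | $1$ for all $n$ |
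| Mapping patterns | none | $(0.4613\ldots)\log n+O(1)$ |

## 7. Discussion

We have determined how many insertions are needed to obtain a logarithmic multiset from its independent limit. The answer is governed by objects made almost entirely of the smallest irreducibles. These are exponentially rare, which is why estimates in expectation or in total variation do not detect the transition.

The main case left open is that of polynomials with $q\in\{2,3,4,5\}$. We expect $D_n=1$ there as well, but for $q=2$ there is no room to spare. If $B$ is the set of polynomials with at least $n-1$ linear factors and $n\ge2$, both sides of (2.3) equal $(n+1)2^{-n}$.

The obstruction in Proposition 4.3 also appears in arithmetic. Let $N$ be uniform on the positive sums of two squares up to $n=2^k$. By Landau's theorem, $\mathbb P(N=2^k)$ has order $2^{-k}\sqrt k$. A geometric exponent of $2$ with ratio $1/2$ is at least $k-D$ with probability $2^{D-k}$. Hence at least $\frac12\log_2\log n-O(1)$ insertions are needed. It would be interesting to have a matching upper bound in this setting.

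## Appendix A. Technical lemmas

**Lemma A.1.** *Let $(\alpha_i)$ be bounded and nonnegative. Put $\sum_n a_nz^n=\exp(\sum_i\alpha_iz^i/i)$ and $A_n=\exp(\sum_{i\le n}\alpha_i/i)$. Then $a_n=O(A_n/n)$. If $\liminf_i\alpha_i>0$, then also $a_n\ge cA_n/n$ for some $c>0$ and all large $n$.*

*Proof.* Differentiation gives $na_n=\sum_{i=1}^n\alpha_ia_{n-i}$. Since $\sum_{k\le n}a_k\le A_n$, the upper bound follows.

For the lower bound, the same identity gives $na_n\ge c'\sum_{k\le n/2}a_k$ for large $n$. Let $T=\sum_{i\le\varepsilon n}i\Pi_i$, where the $\Pi_i$ are independent Poisson variables with means $\alpha_i/i$. Choose $\varepsilon\in(0,1)$ with $\varepsilon\sup_i\alpha_i\le1/4$, so that $\mathbb ET\le n/4$. By Markov's inequality,
$$\sum_{k\le n/2}a_k\ge A_{\lfloor\varepsilon n\rfloor}\,\mathbb P(T\le n/2)\ge\tfrac12A_{\lfloor\varepsilon n\rfloor}.$$
Finally, $A_n/A_{\lfloor\varepsilon n\rfloor}$ is bounded. ∎

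**Lemma A.2.** *For $0\le t\le1$ and $a\ge0$, we have $1-t\le e_a(t)\le1$. If $t<1$, then*
$$R_a(t):=\frac1{e_a(t)}\sum_{b=0}^ae_b(t)\le a+\frac1{1-t}.$$

*Proof.* The first claim holds because $e_a(t)$ is a partial sum of an alternating series whose terms decrease in absolute value. For the second, $R_0=1$. For $a\ge1$,
$$\sum_{b=0}^ae_b(t)=\sum_{k=0}^a(a+1-k)\frac{(-t)^k}{k!}=(a+1)e_a(t)+te_{a-1}(t).$$
Hence $R_a(t)\le a+1+t/(1-t)$. ∎

## Appendix B. Proofs of the Poisson factor results

*Proof of Lemma 3.1.* We have
$$\sum_ax_P^ae_a(t_P)z^a=\frac{e^{-\lambda_Pz}}{1-x_Pz}.\tag{B.1}$$
Multiplying by $e^{\lambda_Pz}$ gives a multiple of the geometric generating function, so $XY$ has the law of $M$.

Now condition on $|X_{\le n}|+|Y_{\le n}|=n$. The probability $\mathbb P(X_{\le n}=K)$ is proportional to $w(K)$. Since $\sum_{|P|=i}\lambda_P=\tau_i/i$, the probability $\mathbb P(|Y_{\le n}|=j)$ is proportional to $c_j$ for $j\le n$. The normalizing constant is $b_n$, by (B.1) and (2.2). ∎

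*Proof of Lemma 3.2.* Put $p(K)=\prod_P\lambda_P^{a_P(K)}/a_P(K)!$. Then $\mathbb P(Y^{[j]}=K)=p(K)/c_j$ when $|K|=j$. For $|K|<j$,
$$\mathbb P(\widehat Y^{[j]}=K)=\sum_{|P|=j-|K|}\frac{p(KP)}{c_j}\cdot\frac{(a_P(K)+1)|P|}{j}=\frac{p(K)\,\tau_{j-|K|}}{jc_j}.$$
This proves the first two claims. Admissibility makes $\phi_j$ nonincreasing, so Harris's inequality gives the third. ∎

*Proof of Lemma 3.3.* Apply the deletion rule to $X^*$ independently of $Y^*$ given $X^*$. Let $\widehat Y$ be the result of the size-biased deletion from $Y^*$, and take $Y$ independent of $K$. For an upset $B$, Lemma 3.2 and the hypothesis give, in turn,
$$\mathbb P(K\widehat Y\in B)\le\mathbb P(KY\in B)\le\mathbb P(XY\in B).$$
By Strassen's theorem, $K\widehat Y$ can be coupled to divide $M$. It differs from $N_n=X^*Y^*$ by at most $L+1$ factors. ∎

## Appendix C. Proofs of the insertion bounds

Throughout this appendix, $\mu=m_{d_0}$ and $y=x^{d_0}$. The letters $c$ and $C$ denote positive constants that depend only on the class.

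### C.1. The case $\theta>1$

*Proof of Theorem 4.1.* Fix $\kappa$ with $(1+\theta)/2<\kappa<\theta$. Choose $i_0$ such that $\theta_i\ge\kappa$ for $i>i_0$, and put $\tau_i=\kappa\mathbf 1(i>i_0)$. This sequence is admissible. By Lemma 3.3 with $L=0$, it suffices to show that $X^*\preceq X$.

We have
$$(1-z)\sum_jc_jz^j=(1-z)^{1-\kappa}g(z),\qquad g(z)=\exp\Big(-\kappa\sum_{i\le i_0}\frac{z^i}i\Big).$$
Since $g$ is entire and $\kappa>1$,
$$\Delta_j:=c_j-c_{j-1}\sim\frac{g(1)}{\Gamma(\kappa-1)}\,j^{\kappa-2}.\tag{C.1}$$
In particular, $c_j$ eventually increases to infinity. Choose $j_0$ such that $c_j$ is nondecreasing for $j\ge j_0$ and $c_j\le c_{j_0}$ for $j\le j_0$.

Next, let $w_s=\sum_{|K|=s}w(K)$. Its generating function is $\exp(\sum_i(\psi_i-\tau_i)z^i/i)$, and $\psi_i-\tau_i\to\theta-\kappa$. By Lemma A.1 and the choice of $\kappa$,
$$w_s\le s^{\theta-\kappa-1+o(1)}=o(s^{\kappa-2}).\tag{C.2}$$

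Take $n>j_0$ and write $S=|X_{\le n}|$. Define
$$f(s)=c_{n-s},\qquad f^*(s)=c_{\max(n-s,\,j_0)}\mathbf 1(s\le n)-\Delta_n\mathbf 1(s=0).$$
By (3.1), $X^*$ has density $f(S)/\mathbb Ef(S)$ with respect to the law of $X_{\le n}$. The function $f^*$ is nonincreasing, and $f^*(s)\ge f(s)$ for $s\ge1$. Moreover, (C.1) and (C.2) show that, for large $n$,
$$\mathbb Ef^*(S)-\mathbb Ef(S)\le\mathbb P(X_{\le n}=1)\Big(c_{j_0}\sum_{n-j_0<s\le n}w_s-\Delta_n\Big)\le0 .$$

Let $B$ be an upset. We may assume that $1\notin B$, since otherwise $\mathbb P(X\in B)=1$. Harris's inequality gives
$$\mathbb E[f(S);X\in B]\le\mathbb E[f^*(S);X\in B]\le\mathbb P(X\in B)\,\mathbb Ef^*(S)\le\mathbb P(X\in B)\,\mathbb Ef(S).$$
Hence $X^*\preceq X$. ∎

### C.2. The lower bound

*Proof of Proposition 4.3.* If $r>0$, fix an irreducible of size $r$; if $r=0$, use the object $1$. Multiplying it by $k$ irreducibles of size $d_0$ gives $\binom{k+\mu-1}{\mu-1}$ distinct objects of size $n$. Thus $N_n$ has at least $k$ factors of size $d_0$ with probability at least
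$$\binom{k+\mu-1}{\mu-1}\frac{y^kx^r}{b_n}.\tag{C.3}$$

Let $Z=\sum_{|P|=d_0}Z_P$, and suppose that $D:=\widetilde D_n\le k$. Every multiset of $k+h$ elements is a union of multisets of $k$ and $h$ elements. Therefore
$$\binom{k-D+h+\mu-1}{\mu-1}\le\binom{k+h+\mu-1}{\mu-1}\le\binom{k+\mu-1}{\mu-1}\binom{h+\mu-1}{\mu-1}.$$
It follows that
$$\mathbb P(Z\ge k-D)=(1-y)^\mu\sum_{h\ge0}\binom{k-D+h+\mu-1}{\mu-1}y^{k-D+h}\le\binom{k+\mu-1}{\mu-1}y^{k-D}.$$
By the definition of $\widetilde D_n$, the left side is at least (C.3). Hence $y^{-D}\ge x^r/b_n$. ∎

### C.3. The case $\theta\le1$

*Proof of Theorem 4.2.* By (2.2) and Lemma A.1, $b_n\asymp n^{\theta-1}$. Since $m_r>0$ for all large $r$, we can apply Proposition 4.3 with bounded $r$. This proves the lower bound, and it remains to prove the upper bound.

**The splitting.** We may assume that $\eta<1$. Put $\tau_i=(\theta-Ai^{-\eta})^+$, where $A$ is so large that $\tau_{d_0}=0$ and $|\theta_i-\theta|\le(A-1)i^{-\eta}$ for all $i$. This sequence is admissible, and
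$$c|P|^{-\eta}\le1-t_P\le C|P|^{-\eta}\quad\text{for all }P.\tag{C.4}$$
Lemma A.1 gives $c_j\le C(j+1)^{\theta-1}$. So (3.1) implies that, for large $n$ and $|K|\le n$,
$$\mathbb P(X^*=K)\le Cw(K)H(|K|),\qquad H(s):=\Big(\frac n{n-s+1}\Big)^{1-\theta}.\tag{C.5}$$
Note that $H(s)\le n^{1-\theta}$ for $s\le n$, and $H(s)\le2$ for $s\le n/2$.

Call an irreducible *minimal* if it has size $d_0$. Let $\mathcal E$ be the set of objects with no minimal factor. A nonminimal $P$ has $x_P/y\le x<1$. By (C.4) and Lemma A.2,
$$\sum_{P\text{ nonminimal}}\ \sum_{a\ge1}(a|P|)^{\eta/2}\,(x_P/y)^ae_a(t_P)<\infty .$$
Indeed, the terms with $a=1$ contribute at most $C\sum_ii^{-1-\eta/2}$, and the others at most $C\sum_ii^{\eta/2}m_ix^{2i}$. The weight $w$ is multiplicative over distinct irreducibles, and $s\mapsto s^{\eta/2}$ is subadditive. Consequently,
$$\sum_{E\in\mathcal E}\big(1+|E|^{\eta/2}\big)\,w(E)\,y^{-\Omega(E)}\le C.\tag{C.6}$$
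It follows that $\sum_Kw(K)<\infty$. Thus $X$ is almost surely finite, and $\mathbb P(X=K)=Vw(K)$ for a constant $V>0$.

**The deletion rule.** Let
$$L=\left\lceil\frac{(1-\theta)\log n}{\log(1/y)}\right\rceil+L_0,$$
where $L_0\ge1$ is a constant chosen below. Then $y^Ln^{1-\theta}\le y^{L_0}$. Fix a total order on the irreducibles that refines size.

If $\Omega(X^*)\le L$, delete every factor of $X^*$. Otherwise delete exactly $L$ factors. Take the nonminimal factors first, in decreasing order. If these run out, choose the rest as a uniform random subset of the minimal factors, counted with multiplicity.

Let $\pi$ be the law of the result. We claim that $\pi(K)\le Vw(K)$ for every $K\ne1$. The claim gives domination by $X$, because an upset containing $1$ contains everything. Lemma 3.3 then gives $D_n\le L+1$, as required.

To prove the claim, fix $K\ne1$. If the result is $K$, then $X^*=KE$ for some $E$ with $\Omega(E)=L$.

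**Case 1: $K$ has a nonminimal factor.** Let $P$ be the largest factor of $K$. Then $E=P^bE'$, where $E'\in\mathcal E$ is coprime to $K$. By Lemma A.2, for $b\ge1$,
$$\frac{w(KE)}{w(K)}\le w(E')\,\frac{x_P^b}{1-t_P}.$$
For $b=0$ the ratio equals $w(E')$. Since $b+\Omega(E')=L$, (C.5) gives
$$\frac{\pi(K)}{w(K)}\le Cn^{1-\theta}y^L\Big(1+\sum_{b\ge1}\frac{(x_P/y)^b}{1-t_P}\Big)\sum_{E'\in\mathcal E}w(E')y^{-\Omega(E')}\le Cy^{L_0}.$$
The last step uses (C.6) and (C.4), and the constant does not depend on $P$.

**Case 2: all factors of $K$ are minimal.** Let $a_1,\dots,a_\mu$ be their multiplicities and $a=\sum_ka_k\ge1$. Write $E=E_1E'$, where $E'\in\mathcal E$ and $E_1$ consists of $l=L-\Omega(E')$ minimal factors. Since $\tau_{d_0}=0$,
$$w(KE)=w(K)\,y^l\,w(E').$$
If $E_1$ has multiplicities $l_1,\dots,l_\mu$, the rule selects it with probability $\prod_k\binom{a_k+l_k}{l_k}\big/\binom{a+l}l$. The sum of these probabilities over $E_1$ is
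$$\binom{a+l+\mu-1}{l}\Big/\binom{a+l}{l}=\prod_{k=1}^{\mu-1}\frac{a+l+k}{a+k}\le\Big(1+\frac La\Big)^{\mu-1}.$$
Therefore
$$\frac{\pi(K)}{w(K)}\le C\Big(1+\frac La\Big)^{\mu-1}y^L\sum_{E'}w(E')\,y^{-\Omega(E')}H(|KE|),$$
where the sum is over those $E'\in\mathcal E$ with $\Omega(E')\le L$ and $|KE|\le n$.

If $a\ge L$, then (C.6) bounds the right side by $Cy^{L_0}$.

If $a<L$, then $|KE_1|\le2Ld_0\le n/4$ for large $n$. Terms with $|E'|\le n/4$ have $H\le2$. By (C.6), the other terms sum to at most $Cn^{1-\theta-\eta/2}$. Hence
$$\frac{\pi(K)}{w(K)}\le C(1+L)^{\mu-1}\big(y^L+y^{L_0}n^{-\eta/2}\big)\le C\sup_{l\ge L_0}(1+l)^{\mu-1}y^l,$$
where we used $L\le L_0+C\log n$.

In each case the bound tends to zero as $L_0\to\infty$. Choosing $L_0$ large enough makes it at most $V$ for all large $n$, which proves the claim. ∎

## Appendix D. Proofs for polynomials

The identity $\sum_{d\mid i}d\,m_d=q^i$ gives $\theta_1=1$ and
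$$0\le1-\theta_i\le\frac q{q-1}\,q^{-i/2}.\tag{D.1}$$
Suppose that $0<\rho<1$ and that $\tau_i=1-\rho^i$ is admissible. Then
$$\sum_jc_jz^j=\frac{1-\rho z}{1-z},\qquad\sum_Kw(K)z^{|K|}=\frac1{1-\rho z}.$$
Thus $c_0=1$, $c_j=1-\rho$ for $j\ge1$, and $\mathbb P(X=K)=(1-\rho)w(K)$. By (3.1),
$$\mathbb P(X^*=K)=\begin{cases}\mathbb P(X=K),&|K|<n,\\ w(K),&|K|=n.\end{cases}\tag{D.2}$$

### D.1. All fields

*Proof of Proposition 5.2.* Take $\rho=2^{1/4}q^{-1/2}<1$. Admissibility follows from (D.1) for $i\ge4$. For smaller $i$ it follows from $\theta_1=1$, $1-\theta_2=q^{-1}$ and $1-\theta_3=q^{-2}$.

By (D.2), we can couple so that $X^*=X$ on the event $|X|<n$, which has probability $1-\rho^n$. On this event, Lemma 3.2 lets us couple $Y^*$ with a copy of $Y$ that is independent of $X$, so that $Y^*$ with one factor deleted divides $Y$. ∎

### D.2. Fields with at least seven elements

For the rest of the appendix, $q\ge7$ and $\rho=1/2$. By (D.1), $1-\theta_i\le\frac23\,2^{-i}$ for all $i$. So $\tau_i=1-2^{-i}$ is admissible. Writing $t_d$ for the common value of $t_P$ in degree $d$, we have
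$$t_1=\tfrac12,\qquad t_d\ge1-2^{-d},\qquad 1-t_d\ge\tfrac13\,2^{-d}.\tag{D.3}$$

We first strengthen the domination in Lemma 3.2.

**Lemma D.1.** *Let $j=id\le n$ with $i\ge2$. Let $B'$ be an upset with $1\notin B'$. Suppose that $B'$ contains a set $\mathcal A$ of irreducibles of degree $d$, and put $\lambda=\sum_{P\in\mathcal A}\lambda_P$. Then*
$$\mathbb P(Y\in B')-\mathbb P(\widehat Y^{[j]}\in B')\ge\frac{2\tau_j}j\cdot\frac{\lambda}{i(1+\lambda)+\lambda}.$$

*Proof.* Let $Y^-$ be $Y_{\le n}$ with the irreducibles in $\mathcal A$ removed. Then $|Y_{\le n}|=|Y^-|+d\Pi$, where $\Pi$ is an independent Poisson variable with mean $\lambda$. Define
$$f(h)=\mathbb E\,\phi_j(|Y^-|+hd),\qquad\delta_h=f(h)-f(h+1)\ge0,\qquad F=\mathbb Ef(\Pi).$$
The recursion $kc_k=\sum_{s<k}c_s\tau_{k-s}$ shows that, for $h\in\{0,1,2\}$,
$$\mathbb Ef(\Pi+h)=\mathbb P(Y_{\le n}=1)\,(j-hd)\,c_{j-hd}=(1-h/i)F .$$
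Hence
$$\mathbb E\delta_\Pi=F/i,\qquad\mathbb E[\Pi\delta_\Pi]=\lambda\,\mathbb E\delta_{\Pi+1}=\lambda F/i .$$
Using $\mathbb P(\Pi>h)\ge\lambda\mathbb P(\Pi=h)/(h+1)$ and then the Cauchy–Schwarz inequality, we obtain
$$f(0)-F=\sum_h\delta_h\,\mathbb P(\Pi>h)\ge\lambda\,\mathbb E\frac{\delta_\Pi}{\Pi+1}\ge\beta F,\qquad\beta:=\frac\lambda{i(1+\lambda)}.$$

Now $Y\notin B'$ if and only if $\Pi=0$ and $Y^-\notin B'$. Lemma 3.2 and Harris's inequality therefore give
$$\mathbb P(\widehat Y^{[j]}\notin B')=\frac{e^{-\lambda}}F\,\mathbb E\big[\phi_j(|Y^-|);\,Y^-\notin B'\big]\ge\frac{f(0)}F\,\mathbb P(Y\notin B')\ge(1+\beta)\,\mathbb P(Y\notin B').$$
So the difference in the statement is at least $\frac\beta{1+\beta}\,\mathbb P(\widehat Y^{[j]}\notin B')$. Finally, $\mathbb P(\widehat Y^{[j]}\notin B')\ge\mathbb P(\widehat Y^{[j]}=1)=2\tau_j/j$. ∎

*Proof of Theorem 5.1.* Fix an upset $B$. We verify (2.3).

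**Step 1: separating the event $|X^*|=n$.** For $|K|<n$, put
$$\sigma(K)=\mathbb P(KY\in B)-\mathbb P\big(K\widehat Y^{[n-|K|]}\in B\big).$$
This is nonnegative by Lemma 3.2. Also define
$$u_s=2^s\sum_{|K|=s}w(K)\mathbf 1_B(K),\qquad u^\circ=2^n\sum_{|K|=n}w(K)\mathbf 1_{B^\circ}(K),\qquad\bar u=\frac1n\sum_{s<n}u_s .$$
If $KY^{[j]}\in B^\circ$ with $j\ge1$, then $K\widehat Y^{[j]}\in B$. Hence (D.2) gives
$$\mathbb P(M\in B)-\mathbb P(N_n\in B^\circ)\ge\frac12\sum_{|K|<n}w(K)\sigma(K)+\frac12\sum_{s\ge n}2^{-s}u_s-2^{-n}u^\circ.\tag{D.4}$$

**Step 2: bounding the tail.** Put $\gamma_{P,1}=|P|(x_P-\lambda_P)$, and put $\gamma_{P,k}=|P|x_P^k$ for $k\ge2$. Taking the logarithmic derivative of (B.1) gives
$$|N|\,w(N)=\sum_{KP^k=N}\gamma_{P,k}\,w(K),\qquad\sum_{k|P|=i}\gamma_{P,k}=\psi_i-\tau_i=2^{-i}.\tag{D.5}$$
Sum the first identity over $N\in B$ of degree $s$. Since $B$ is an upset, this gives $su_s\ge\sum_{r<s}u_r$. The running averages of $(u_s)$ are therefore nondecreasing, so $u_s\ge\bar u$ for $s\ge n$.

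Also $u_n\ge u^\circ$, because $B^\circ\subseteq B$. The last two terms of (D.4) thus sum to at least $-\frac12\,2^{-n}(u^\circ-\bar u)$. Applying (D.5) again,
$$2^{-n}(u^\circ-\bar u)\le\Lambda:=\frac1n\sum_{|KP^k|=n}\gamma_{P,k}\,w(K)\,\mathbf 1(K\notin B,\ KP^k\in B^\circ).$$
It suffices to show that $\Lambda\le\sum_{|K|<n}w(K)\sigma(K)$.

**Step 3: regrouping.** In a nonzero term of $\Lambda$, we have $K\notin B$ and $KP^{k-1}\in B$. So $k\ge2$, and there is a unique $l\in\{0,\dots,k-2\}$ such that $K':=KP^l\notin B$ and $K'P\in B$. With $d=|P|$ and $i=k-l\ge2$, we have $n-|K'|=id$.

For fixed $K'$ and $P$, write $a=a_P(K')$. The corresponding terms of $n\Lambda$ sum to at most
$$\sum_{l=0}^ad\,x_P^{\,l+i}\,w(K'/P^l)=d\,x_P^{\,i}\,w(K')\,R_a(t_d).$$

Fix $K'\notin B$ with $j:=n-|K'|\ge2$. For each proper divisor $d$ of $j$, put $i=j/d$. Let $\mathcal A_d$ be the set of irreducibles $P$ of degree $d$ with $K'P\in B$, and let
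$$\ell_d=\frac dn\,q^{-j}\sum_{P\in\mathcal A_d}R_{a_P(K')}(t_d).$$
It remains to prove that $\sum_d\ell_d\le\sigma(K')$.

Write $k_d=\#\mathcal A_d$. Lemma D.1, applied to $B'=\{E:K'E\in B\}$, gives
$$\sigma(K')\ge\frac{2\tau_j}j\cdot\frac{\lambda}{i(1+\lambda)+\lambda},\qquad\text{where }\lambda=k_dt_dq^{-d}\le\frac{\tau_d}d\le\frac12.\tag{D.6}$$

**Step 4: the case $j=2$.** Only $d=1$ occurs. Write $k=k_1$, and assume that $1\le k\le q$, since otherwise $\ell_1=0$. By Lemma A.2, $R_a(1/2)\le a+2$. For $n\ge3$,
$$\ell_1\le\frac{n-2+2k}{nq^2}\le\frac{2k+1}{3q^2}.$$
For $n=2$ we have $K'=1$ and $\ell_1=k/(2q^2)$, so the final bound still holds.

By (D.6), $\sigma(K')\ge\frac34\cdot\frac k{4q+3k}$. We therefore need
$$4\,\big(8q+3+6k+4q/k\big)\le9q^2 .$$
The left side is convex in $k$, and comparing $k=1$ with $k=q$ shows that its maximum is $56q+28$. This is at most $9q^2$ for $q\ge7$.

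**Step 5: the case $j\ge3$.** Put $r_1=1$, and put $r_d=2^d+\frac13$ for $d\ge2$. By Lemma A.2, (D.3) and $R_0=1$, we have $R_a(t_d)\le r_d(a+2)$ for all $a\ge0$. Since $n\ge d\,(a_P(K')+2)$, it follows that $\ell_d\le k_dr_dq^{-j}$. Combining this with (D.6) gives $\ell_d\le\varepsilon_{j,d}\,\sigma(K')$, where
$$\varepsilon_{j,d}=7^{d-j}\cdot\frac{r_d}{1-2^{-d}}\cdot\frac{j}{2\tau_j}\Big(i+(i+1)\frac{\tau_d}d\Big).$$
We must check that $\sum_d\varepsilon_{j,d}\le1$.

For $j=3$, we have $\varepsilon_{3,1}=120/343<1$. For $j=4$,
$$\varepsilon_{4,1}+\varepsilon_{4,2}=\frac{416}{5145}+\frac{1040}{1323}<0.87 .$$

For $j\ge5$, use the bounds
$$\frac{r_d}{1-2^{-d}}\le\frac32\,2^d,\qquad i+(i+1)\frac{\tau_d}d\le\frac{2j}d,\qquad2\tau_j\ge\frac{31}{16}.$$
They give $\varepsilon_{j,d}\le\frac{48}{31}\,j^2\,7^{-j}\,14^d/d$. Let $h=\lfloor j/2\rfloor$, so that $j/h\le5/2$. The terms $14^d/d$ grow by a factor of at least $7$ at each step. Hence
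$$\sum_d\varepsilon_{j,d}\le\frac{48}{31}\cdot\frac76\cdot\frac{j^2}h\cdot\frac{14^h}{7^j}\le\frac{140}{31}\,j\Big(\frac27\Big)^{j/2}.$$
The right side is less than $0.99$ at $j=5$ and decreases thereafter. This proves (2.3), and with it the theorem. ∎
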